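# PURIFICATION IN EXTENSIVE-FORM GAMES

Claude

*Autonomous unpublished manuscript*

Harsanyi's purification theorem says that, in a generic normal-form game, every mixed equilibrium is approximated by pure equilibria once the payoffs are subject to small private shocks, whatever their distribution. The theorem does not cover generic *extensive-form* games, whose equilibria are typically not isolated. This paper extends it to all finite game trees with perfect recall and generic payoffs. It is shown that the assessments purified by all small *bounded* shocks are precisely the sequential equilibria. For *unbounded* shocks, which are small only with high probability, every Mertens-stable outcome is purifiable, and every purifiable outcome is stable in the sense of Kohlberg and Mertens. If the shocks may also depend on the actions of otherwise irrelevant bystanders, the purifiable outcomes are precisely the Mertens-stable ones.

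## 1 Introduction

A player in a mixed equilibrium has no reason to randomize with the prescribed probabilities. Harsanyi's (1973) answer to this objection is that nobody needs to randomize. If payoffs are subject to small, privately observed shocks, then almost every type of every player has a unique best action, and the equilibrium probabilities merely describe how common the various types are. What makes the answer persuasive is its independence of the distribution of the shocks. In a generic normal-form game, *every* equilibrium is purified by *every* sufficiently small, absolutely continuous disturbance. Harsanyi proved this for bounded shocks, and Govindan et al. (2003) proved it for shocks that need only be small with high probability.

Both proofs rely on the equilibrium being regular, hence isolated. In a dynamic game this condition commonly fails, and changing the payoffs at the terminal nodes does not restore it. Thus, neither proof tells whether the mixed equilibria of extensive-form games can be purified in Harsanyi's sense, a question raised in the survey by Morris (2008).

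Several partial answers are known. Bhaskar (1998) and Bhaskar et al. (2008) exhibit failures of purification in overlapping-generations and repeated games, whose payoffs are highly non-generic. Doraszelski and Escobar (2010) purify the Markov perfect equilibria of generic stochastic games. There, the state is observed and shocks are drawn anew in each period, so that off-path beliefs play no role. For general game trees, Dilmé (2025) identifies the Nash equilibria that are purified by *some* sequence of disturbances with the weakly sequential ones (see also Fudenberg et al. 1988). The concern of this paper is Harsanyi's original requirement, in which the disturbance cannot be tailored to the equilibrium.

The following game shows what is involved. Player 1 chooses $Out$, which gives him 2, or one of the actions $L$ and $R$. In the second case player 2, who does not know which of the two was chosen, replies with $l$ or $r$. The payoffs are $(3,1)$ after $(L,l)$, $(1,1)$ after $(R,r)$, and zero after a mismatch. For every $0<q\le 2/3$ there is a sequential equilibrium in which player 1 stays out, and player 2 regards $L$ and $R$ as equally likely and plays $l$ with probability $q$. With small bounded shocks, player 2's information set can remain off the path. A slight change in her belief then makes any desired fraction of her types prefer $l$. With unbounded shocks, some types of player 1 do enter. Player 2's belief is then dictated by the tails of the distribution, and it may be incompatible with $Out$.

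Section 2 describes the disturbed games and presents the device that replaces regularity. The aggregate effect of the private shocks is reproduced by small, commonly known bonuses attached to the actions. The right bonuses are found by a fixed-point argument that does not require equilibria to be isolated.

Section 3 deals with bounded shocks. Theorem 1 shows that Harsanyi's theorem holds in full for sequential equilibrium. With generic payoffs, all sequential equilibria, including their off-path strategies and beliefs, are purified, and the approximation is uniform over all distributions of the shocks.

Section 4 deals with shocks that have full support. By Theorem 2, stability in the sense of Mertens (1989) is sufficient for an outcome to be purified by all of them, and stability in the sense of Kohlberg and Mertens (1986) is necessary. The closest earlier result is that of Takahashi and Tercieux (2020), who show that generic games have an outcome that is robust when payoffs are almost common certainty, and relate such robustness to strategic stability. In their setting, payoffs are exactly the original ones with high probability, so the players may still have to randomize. Here, almost every type's payoffs are disturbed.

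Section 5 closes the gap between the two conditions when the shocks may depend on the unobserved actions of additional players (Theorem 3). Whether Mertens stability is necessary even without such players is not determined here.

Throughout, $\Gamma$ is a finite game tree with perfect recall, in which all chance moves have positive probability and at least one player has a choice to make. Its set of terminal nodes is $Z$, and an *outcome* is a probability distribution on $Z$. The set of actions at an information set $h$ is $A(h)$, the set of all actions of player $i$ is $A_i$, and $A=\bigcup_i A_i$. Different information sets have disjoint sets of actions. The notation $a\prec y$ means that action $a$ lies on the path to node $y$. Player $i$'s set of pure strategies is $S_i$, and his payoffs form a vector $u_i\in\mathbb R^Z$. The profile $u=(u_i)$ ranges over a Euclidean space $U$ and defines the game $\Gamma(u)$. A statement holds for *generic* $u$ if it holds outside a closed, lower-dimensional semi-algebraic subset of $U$. Distances refer to the maximum norm, except that "nearest point" refers to the Euclidean one.

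## 2 Disturbed Games

**Definition 1** A *disturbance* $\nu$ specifies for each player $i$ an absolutely continuous probability measure $\nu_i$ on $\mathbb R^Z$. In the *disturbed game* $\Gamma(u,\nu)$, each player $i$ privately learns his *type* $\zeta_i$ before play begins, and his payoff vector is $u_i+\zeta_i$. The types are independent of one another and of the chance moves, and $\zeta_i$ is drawn from (the support of) $\nu_i$. The disturbance is an *$\epsilon$-disturbance* if $\nu_i(\|\zeta_i\|>\epsilon)\le\epsilon$ for all $i$, and it is *$\epsilon$-bounded* if these probabilities are zero.

A type affects all of a player's decisions. The choices at his different information sets are therefore correlated, and it is necessary to keep track of sequences of actions.

**Notation** Let $B\subseteq A$ include at least one action at every information set. For a finite measure $\lambda$ on $S_i$ and $a\in B\cap A_i$, denote by $\lambda[a]_B$ the measure of the set of pure strategies that choose $a$ and also choose every action in $B$ that player $i$ takes on the way to $a$. The subscript is omitted if $B=A$. The vector $\sigma_i[\cdot]$ is the *plan* of the mixed strategy $\sigma_i$. Mixed or behavior strategies with the same plan are equivalent, by Kuhn's theorem.

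An *assessment* $\alpha=(b,\mu)$ in $\Gamma$ consists of a behavior strategy profile and a belief system. It is *consistent* if it is the limit of completely mixed profiles together with the beliefs they determine by Bayes' rule. For an action $a$ of player $i$ at an information set $h$ and a payoff vector $v\in\mathbb R^Z$, let $V(a;\alpha,v)$ be the highest expected payoff the player can get by choosing $a$ and continuing in any way, given the belief $\mu$ at $h$ and the strategies $b_{-i}$. This function is continuous, and it is 1-Lipschitz in $v$. Action $a$ is *optimal* for $v$ under $\alpha$ if it maximizes $V$ in $A(h)$. If $\alpha$ is consistent, backward induction over the player's information sets shows that a strategy is sequentially rational against $(b_{-i},\mu)$ if and only if it uses only optimal actions (see Hendon et al. 1996). A *sequential equilibrium* of $\Gamma(u)$ (Kreps and Wilson 1982) is thus a consistent assessment in which each $b_i$ uses only actions that are optimal for $u_i$.

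Let $s_i(\alpha,v)$ be the pure strategy that chooses an optimal action at every information set, with ties broken according to some fixed order. For a given $\alpha$, ties occur only if $v$ lies in one of finitely many hyperplanes, because different actions at an information set lead to disjoint sets of terminal nodes. By dominated convergence, the distribution of $s_i(\alpha,u_i+\zeta_i)$ is therefore continuous in $\alpha$.

### 2.1 Bonuses

A vector of *bonuses* $\beta\in\mathbb R^A$ changes a payoff vector $v$ of player $i$ to

$$v^\beta(z)=v(z)+\sum_{a\in A_i,\ a\prec z}\beta(a).$$

Write $u^\beta=(u_i^\beta)$. Fix numbers $K_h$ such that $K_h>1+\sum_{h'\succ h}K_{h'}$, where the sum is over the same player's information sets that follow $h$. Let $C_\epsilon$ be the box of all $\beta$ with $|\beta(a)|\le\epsilon K_h$ for all $h$ and $a\in A(h)$.

Suppose that $\beta\in C_\epsilon$, and that $a,a'\in A(h)$ have the extreme bonuses $\beta(a)=\epsilon K_h$ and $\beta(a')=-\epsilon K_h$. By perfect recall, the bonuses collected before $h$ add the same constant to the values of both actions. The total collected after $h$ is less than $\epsilon(K_h-1)$ in absolute value. Hence, for every $\alpha$ and $v$,

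$$V(a;\alpha,v^\beta)-V(a';\alpha,v^\beta)>V(a;\alpha,v)-V(a';\alpha,v)+2\epsilon. \tag{1}$$

One consequence of (1) is that every pure strategy $s\in S_i$ is dominant for an open set of types. Take $v=0$ and $\epsilon=1$, give the highest bonus to the actions that $s$ chooses and the lowest to all others, and call the resulting vector $v^s$. For every payoff vector within distance 1 of $v^s$, and under every assessment, the actions chosen by $s$ are the only optimal ones. By adding a constant to $v^s$, it can be arranged that $\|v^s-u_i\|>2$.

The main consequence of (1) is the next lemma. It compares a strategy $\rho$ that is optimal given the bonuses with the aggregate behavior $\rho'$ of a population of types. Suppose that the bonus of an action is raised when the population uses the action more than $\rho$ does, and is lowered in the opposite case. The lemma says that this process can be at rest only if the two agree. Below, "clip" denotes truncation of each coordinate to the interval that $C_\epsilon$ allows for it.

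**Lemma 1** Let $B$ be as in the above notation, $\alpha$ an assessment and $\beta\in C_\epsilon$. Let $\rho$ and $\rho'$ be measures of equal total mass on those pure strategies of player $i$ that use only actions in $B$. Suppose that, for every $a\in B\cap A_i$:

(i) If $\rho[a]_B>0$, then $a$ is optimal under $\alpha$ for $u_i^\beta$.

(ii) If $\rho'[a]_B>0$, then $a$ is optimal under $\alpha$ for some vector within distance $\epsilon$ of $u_i$.

(iii) $\beta(a)=\operatorname{clip}\big(\beta(a)+\rho'[a]_B-\rho[a]_B\big)$.

Then $\rho[a]_B=\rho'[a]_B$ for all $a\in B\cap A_i$.

*Proof.* If not, there is an information set $h$ of player $i$ where the equality fails for some action, such that it holds at all of his earlier information sets. The sum of $\rho[a]_B$ over $a\in B\cap A(h)$ equals $\rho[a^-]_B$, where $a^-$ is the player's last action in $B$ on the way to $h$, or the total mass if there is no such action. The same is true for $\rho'$, and so the two sums are equal. There are therefore $a,a'\in B\cap A(h)$ with $\rho'[a]_B>\rho[a]_B$ and $\rho[a']_B>\rho'[a']_B$.

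By (iii), $\beta(a)=\epsilon K_h$ and $\beta(a')=-\epsilon K_h$. By (ii), $V(a;\alpha,u_i)-V(a';\alpha,u_i)\ge-2\epsilon$. Inequality (1) now shows that $a'$ is not optimal for $u_i^\beta$, which contradicts (i). ∎

To use the lemma, equilibria have to be followed continuously as the bonuses vary. Genericity makes this possible through Hardt's triviality theorem (Bochnak et al. 1998, Theorem 9.3.2), which Blume and Zame (1994) applied to equilibrium refinements. It is needed in the following form.

Let $T$ be a Euclidean space, $E\subseteq T\times\mathbb R^k$ a semi-algebraic set with fibers $E(\tau)$, and $E_j$ finitely many semi-algebraic subsets of $E$. Every $\tau$ outside a closed, lower-dimensional semi-algebraic subset of $T$ has a neighborhood $O$ with a *trivialization*. This is a homeomorphism $(\tau',e)\mapsto(\tau',\psi(\tau',e))$ of $O\times E(\tau)$ onto $E\cap(O\times\mathbb R^k)$, with $\psi(\tau,e)=e$, that carries each $O\times E_j(\tau)$ onto $E_j\cap(O\times\mathbb R^k)$. If $T=\mathbb R$, there is also a trivialization over some interval $(0,\delta_0)$.

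## 3 Bounded Shocks

A strategy of player $i$ in a disturbed game is a measurable map $f_i$ from his types to his behavior strategies in $\Gamma$. For a profile of types $\zeta$, let $f(a\mid\zeta)$ be the probability with which the player concerned chooses $a$. A belief system $\pi$ specifies for each information set $h$ a joint distribution $\pi_h$ of the node in $h$ and the profile of types.

**Definition 2** The pair $(f,\pi)$ is *consistent* if there are completely mixed profiles $f^n$ that converge to $f$ uniformly in the types, such that the corresponding conditional distributions $\pi_h^n$ converge to $\pi_h$ in total variation. A consistent pair is a *sequential equilibrium* if the strategy of every type of every player $i$ is optimal in the continuation from each of his information sets $h$, given $f_{-i}$ and the distribution that $\pi_h$ specifies for the node and the other players' types.[1] The equilibrium is *essentially strict* if $f$ is pure and almost every type has a unique optimal action at every information set.

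[1] With a continuum of types, several definitions of sequential equilibrium are possible (see Myerson and Reny 2020). The modes of convergence required here are strong ones, which strengthens the existence assertion in Theorem 1.

An observer who does not see the types would describe $(f,\pi)$ by the *induced assessment* $(b,\mu)$ in $\Gamma$. Here $\mu$ at $h$ is the marginal of $\pi_h$ on the nodes, and $b(a)=\int f(a\mid\zeta)\,d\pi_h$ for $a\in A(h)$. This description is also all that the players need.

**Lemma 2** If $(f,\pi)$ is consistent, then the induced assessment $\alpha$ is consistent and has the same outcome as $f$. Moreover, $(f,\pi)$ is a sequential equilibrium if and only if every type $\zeta_i$ uses only actions that are optimal for $u_i+\zeta_i$ under $\alpha$.

*Proof.* Let $f^n$ be as in Definition 2, and let $b_i^n$ be the behavior strategy whose plan is the average of the plans of player $i$'s types under $f_i^n$. Since the types are independent, every node has the same probability under $f^n$ and $b^n$. The assessment induced by $(f^n,\pi^n)$ is therefore $(b^n,\mu^n)$, with $\mu^n$ given by Bayes' rule. These assessments converge to $\alpha=(b,\mu)$, which proves the first assertion.

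The nodes' probabilities remain equal if, in both profiles, player $i$'s strategy is replaced by any type-independent one. Consider such a strategy that leads to his information set $h$ and then continues in a given way. By perfect recall, his own earlier play does not affect the conditional distribution of the node in $h$ and the others' types. The distribution on $Z$ that the continuation yields is thus the same whether it is computed from $(\pi_h^n,f_{-i}^n)$ or from $(\mu^n,b_{-i}^n)$. In the limit, the same holds for $(\pi_h,f_{-i})$ and $(\mu,b_{-i})$. Each type therefore faces the decision problem defined by $\alpha$. ∎

### 3.1 Purification and Sequential Equilibrium

Call a sequential equilibrium of $\Gamma(u)$ *quasi-strict* if it gives positive probability to all optimal actions. Its *support* is the set $\{a: b(a)>0\}$. The first part of the next lemma is essentially due to Kreps and Wilson (1982).

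**Lemma 3** For generic $u$, the quasi-strict sequential equilibria of $\Gamma(u)$ are dense in the set of all its sequential equilibria. Each of them extends to a continuous map $u'\mapsto\alpha(u')$, defined in a neighborhood of $u$, such that $\alpha(u')$ is a sequential equilibrium of $\Gamma(u')$ with the same support.

*Proof.* Let $E$ be the graph of the sequential equilibrium correspondence over $U$, and $E_B$ the part consisting of the quasi-strict equilibria with support $B$. These sets are semi-algebraic, since the set of consistent assessments is the closure of a semi-algebraic set.

Consider any point of $E$, with support $B$, and give a bonus of $-t<0$ to every action outside $B$. Apart from a constant common to all actions at an information set, the values of the actions in $B$ do not change, because they are attained by continuing with actions in $B$. The values of the other actions decrease by at least $t$. The assessment thus becomes a quasi-strict equilibrium, and letting $t\to0$ shows that $\bigcup_B E_B$ is dense in $E$.

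Now apply Hardt's theorem to $E$ and the sets $E_B$. For generic $u$, the set $O\times\bigcup_B E_B(u)$ is dense in $O\times E(u)$, which gives the first assertion. The map $\psi(\cdot,\alpha)$ gives the second. ∎

**Theorem 1** For generic $u$ and every $\gamma>0$ there is some $\epsilon>0$ such that, for every $\epsilon$-bounded disturbance $\nu$:

(i) Every sequential equilibrium of $\Gamma(u)$ is within $\gamma$ of the assessment induced by some essentially strict sequential equilibrium of $\Gamma(u,\nu)$.

(ii) Every assessment induced by a sequential equilibrium of $\Gamma(u,\nu)$ is within $\gamma$ of some sequential equilibrium of $\Gamma(u)$.

*Proof.* By Lemma 3 and compactness, there are finitely many quasi-strict equilibria such that every sequential equilibrium is within $\gamma/2$ of one of them. To prove (i), it suffices to approximate each of these within $\gamma/2$. Fix one, with support $B$ and extension $\alpha(\cdot)$. By quasi-strictness and the continuity of $V$, for all sufficiently small $\epsilon$ and all $\beta\in C_\epsilon$, the assessment $\alpha(u^\beta)$ is defined, it is within $\gamma/2$ of $\alpha(u)$, and under it no action of any player $i$ outside $B$ is optimal for any vector within $\epsilon$ of $u_i$.

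Let $\nu$ be $\epsilon$-bounded. For $\beta\in C_\epsilon$, write $\alpha=\alpha(u^\beta)=(b,\mu)$. Let $\rho_i$ be the mixed strategy that randomizes according to $b_i$ independently across information sets, and $\rho_i'$ the distribution of $s_i(\alpha,u_i+\zeta_i)$. Both use only actions in $B$, depend continuously on $\beta$, and satisfy conditions (i) and (ii) of Lemma 1. Define a continuous map of $C_\epsilon$ into itself by replacing $\beta(a)$ with

$$\operatorname{clip}\big(\beta(a)+\rho_i'[a]_B-\rho_i[a]_B\big)$$

if $a\in B\cap A_i$, and with zero if $a\notin B$. By Brouwer's theorem, it has a fixed point. Henceforth $\beta$ is such a point. By Lemma 1,

$$\rho_i'[a]_B=\rho_i[a]_B\qquad\text{for all } i \text{ and } a\in B\cap A_i. \tag{2}$$

Let $f$ be the profile in which each type $\zeta_i$ plays $s_i(\alpha,u_i+\zeta_i)$. In view of Lemma 2 and the fact that ties have probability zero, it remains to find $\pi$ such that $(f,\pi)$ is consistent and induces $\alpha$.

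For every node $y$, define

$$L(y,\zeta)=\prod_{a\in B,\ a\prec y}\frac{f(a\mid\zeta)}{b(a)}.$$

If $a$ is player $i$'s last action in this product, the expectation of the product of his factors is $\rho_i'[a]_B/\rho_i[a]_B$. By (2) and independence,

$$\int L(y,\zeta)\,d\nu(\zeta)=1, \tag{3}$$

where $\nu$ stands for the product of the $\nu_i$. Let $\pi_h$ have the density $\mu(y)L(y,\zeta)$, $y\in h$, with respect to $\nu$. By (3), its marginal on the nodes is $\mu$. For $a\in B\cap A(h)$, we have $f(a\mid\zeta)L(y,\zeta)=b(a)L(ya,\zeta)$, where $ya$ is the node to which $a$ leads from $y$. By (3) again, the induced probability of $a$ is $b(a)$. Thus, $(f,\pi)$ induces $\alpha$.

To prove consistency, take completely mixed $b^n\to b$ whose Bayesian beliefs $\mu^n$ converge to $\mu$. For $a\in A(h)$, set $f^n(a\mid\zeta)=b^n(a)$ if $a\notin B$, and otherwise

$$f^n(a\mid\zeta)=\Big(\big(1-\tfrac1n\big)f(a\mid\zeta)+\tfrac1n\, b(a)\Big)\sum_{a'\in B\cap A(h)}b^n(a').$$

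These profiles are completely mixed and converge uniformly to $f$. The actions outside $B$ contribute the same factor to the probability of a node under $f^n$ and under $b^n$.[2] The density of $\pi_h^n$ is therefore proportional to

$$\mu^n(y)\prod_{a\in B,\ a\prec y}\frac{f^n(a\mid\zeta)}{b^n(a)}.$$

This expression converges uniformly to $\mu(y)L(y,\zeta)$. The normalizing constant hence tends to 1, and $\pi_h^n\to\pi_h$ in total variation. This proves (i).

If (ii) failed for arbitrarily small $\epsilon$, there would be $\epsilon_k\to0$ and assessments $\alpha^k$, induced by sequential equilibria for $\epsilon_k$-bounded disturbances, that converge to an assessment $\alpha$ which is not a sequential equilibrium. By Lemma 2, $\alpha$ is consistent. An action of player $i$ with positive probability in $\alpha$ is used by some type for all large $k$, and so it is optimal under $\alpha^k$ for a vector within $\epsilon_k$ of $u_i$. By continuity, it is optimal for $u_i$ under $\alpha$. Thus $\alpha$ is a sequential equilibrium, a contradiction. ∎

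[2] Separating the zero-probability actions that precede a node from the other ones is the method by which Kreps and Wilson (1982) and Milchtaich (2026, Lemma 1) describe consistent beliefs.

For a simultaneous-move game, part (i) is Harsanyi's theorem. As in that case, genericity cannot be dropped. If a single player chooses between two actions with equal payoffs, then the disturbance alone determines their probabilities.

## 4 Unbounded Shocks

Suppose now that the disturbance has *full support*, meaning that the support of each $\nu_i$ is the whole space. Then, in any Nash equilibrium, every node is reached with positive probability. This follows by induction on the tree. If a node $y$ of player $i$ is reached, and $s$ is a pure strategy that leads to $y$ and chooses $a$ there, then the types whose payoffs are close to $v^s$ follow $s$ up to and including $a$.

An equilibrium therefore determines an assessment $\alpha$ by Bayes' rule, and almost every type's strategy is equivalent to $s_i(\alpha,u_i+\zeta_i)$. The distribution of this pure strategy will be called player $i$'s *aggregate strategy*. Thus, all equilibria are essentially pure, and no off-path beliefs are left to be chosen.

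**Definition 3** An outcome $Q$ is *purifiable* in $\Gamma(u)$ if for every $\gamma>0$ there is some $\epsilon>0$ such that, for every $\epsilon$-disturbance with full support, the disturbed game has a Nash equilibrium whose outcome is within $\gamma$ of $Q$.

The shocks stand for matters that the model omits, and these may include the behavior of other people. Let $\Gamma^m$ be the tree obtained by adding $m$ *bystanders*, who simultaneously choose 0 or 1 before play in $\Gamma$ begins. Nobody observes their choices. In the undisturbed game, their payoffs are zero and their choices do not affect anyone else's payoffs. A disturbance of $\Gamma^m$ assigns shocks to all players, including the bystanders, at its terminal nodes $\{0,1\}^m\times Z$. An outcome $Q$ is *purifiable with $m$ bystanders* if Definition 3 holds for these disturbances, with "outcome" referring to the marginal on $Z$.

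### 4.1 Purification and Stability

Let $S$ be the disjoint union of the sets $S_i$, and $d=|S|$. For a vector of *trembles* $\eta\in\mathbb R_+^S$, write $|\eta_i|=\sum_{s\in S_i}\eta(s)$. For $0<\delta<1$, let $P_\delta$ be the $d$-dimensional polytope of all $\eta$ with $|\eta_i|\le\delta$ for all $i$. In the *perturbed game* $G(u,\eta)$, each player is restricted to mixed strategies $\sigma_i\ge\eta_i$. A profile $\sigma\geq\eta$ is an equilibrium of this game if and only if each $\sigma_i-\eta_i$ is concentrated on best responses to $\sigma_{-i}$.

An outcome $Q$ is *KM-stable* (Kohlberg and Mertens 1986) if, for every $\gamma>0$, all games $G(u,\eta)$ with sufficiently small, strictly positive $\eta$ have an equilibrium outcome within $\gamma$ of $Q$.

Mertens's (1989, 1991) definition refers to the graph $\mathcal N(u)$ of all pairs $(\eta,\sigma)$ such that $\sigma$ is an equilibrium of $G(u,\eta)$. For a closed subset $W$, let $W_\delta$, $\partial W_\delta$ and $W_0$ be the parts lying over $P_\delta$, over its boundary and over $\eta=0$. A map of pairs into a ball and its boundary is *essential* if it induces a nonzero homomorphism in Čech cohomology with integer coefficients, and $W_\delta$ is called essential if the projection $(W_\delta,\partial W_\delta)\to(P_\delta,\partial P_\delta)$ is so. Consider the closed semi-algebraic sets $W$ such that, for all small $\delta$, $W_\delta$ is essential and $W_\delta\setminus\partial W_\delta$ is connected and dense in it. The *stable sets* are the corresponding sets $W_0$ and their Hausdorff limits. They always exist, and they are connected. An outcome is *Mertens-stable* if it is the common outcome of the elements of a stable set.

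For generic $u$ there are finitely many Nash equilibrium outcomes (Kreps and Wilson 1982; Kohlberg and Mertens 1986), and so a Mertens-stable outcome exists. Given such $u$ and an outcome $Q$, fix $r>0$ such that no Nash equilibrium outcome other than $Q$ is within $r$ of $Q$. Let $X$ be the closed set of all $(\eta,\sigma)\in\mathcal N(u)$ whose outcome is within $r$ of $Q$. By compactness, the outcomes in $X_\delta$ converge uniformly to $Q$ as $\delta\to0$. The next lemma puts the definition of stability in the form used below.

**Lemma 4** If $Q$ is Mertens-stable, then $X_\delta$ is essential for all sufficiently small $\delta$. If it is not, then $X_\delta$ is inessential for all sufficiently small $\delta$.

*Proof.* Each set $W_0$ in the definition is connected and so has a single outcome. As there are finitely many outcomes, if $Q$ is Mertens-stable then it is the outcome of one of these sets. For small $\delta$, compactness gives $W_\delta\subseteq X_\delta$. The essential projection of $W_\delta$ then factors through $X_\delta$, which must also be essential.

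For the second assertion, apply Hardt's theorem with the parameter $\max_i|\eta_i|$. Over some interval $(0,\delta_0)$, it identifies $X$ with a product $F\times(0,\delta_0)$, in which the points with strictly positive $\eta$ form a subset $F^+\times(0,\delta_0)$. For $\delta<\delta_0$, the group $H^d(X_\delta,\partial X_\delta)$ is the compactly supported cohomology group of $X_\delta\setminus\partial X_\delta=F^+\times(0,\delta)$. It is a direct sum over the finitely many components of $F^+$.

Suppose that $X_{\delta_1}$ is essential for some $\delta_1<\delta_0$. The pullback of the generator of $H^d(P_{\delta_1},\partial P_{\delta_1})$ then has a nonzero summand, corresponding to some component $F'$. For $\delta<\delta_1$, this summand is the extension by zero of the corresponding summand for $\delta$, because the same is true of the generators. The summand for $\delta$ is therefore nonzero too. Let $W$ be the closure of $F'\times(0,\delta_1)$. For all $\delta<\delta_1$, the set $W_\delta\setminus\partial W_\delta=F'\times(0,\delta)$ is connected and dense in $W_\delta$, and $W_\delta$ is essential. Thus $W_0$ is a stable set, and its outcome is $Q$. ∎

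In the proof of the next theorem, the types with large shocks act as trembles, as in Fudenberg et al. (1988), and those with small shocks are represented by bonuses.

**Theorem 2** (i) For generic $u$, every Mertens-stable outcome is purifiable, and it remains so with any number of bystanders.

(ii) For every $u$, every purifiable outcome is KM-stable.

*Proof.* Apply Hardt's theorem to the pairs $(\mathcal N(u)_\delta,\partial\mathcal N(u)_\delta)$, with the parameter $(u,\delta)$. The exceptional set has dimension at most $\dim U$, and so for generic $u$ it includes $(u,\delta)$ for only finitely many $\delta$.

Let $Q$ be Mertens-stable, $m\ge0$ and $\gamma>0$. Choose $\delta$ such that $(u,\delta)$ is not exceptional, $X_\delta$ is essential, and all its outcomes are within $\gamma/2$ of $Q$. With $\delta$ held fixed, the trivialization gives a continuous map $\psi(u',e)\in\mathcal N(u')_\delta$, for $u'$ near $u$ and $e\in X_\delta$. It satisfies $\psi(u,e)=e$, and it sends points of $\partial X_\delta$ to points lying over $\partial P_\delta$. Choose $\epsilon\le\delta$ such that, for all $\beta\in C_\epsilon$ and $e\in X_\delta$, the point $(\eta,\sigma)=\psi(u^\beta,e)$ is defined and has an outcome within $\gamma$ of $Q$.

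Let $C=C_\epsilon\times[0,1]^m$, where $p\in[0,1]^m$ lists the probabilities that the bystanders choose 1. Define

$$g:(X_\delta,\partial X_\delta)\times(C,\partial C)\to(P_\delta,\partial P_\delta)\times(C,\partial C),\qquad g(e,\beta,p)=(\eta,\beta,p).$$

Using $\psi(u^{t\beta},e)$ instead of $\psi(u^\beta,e)$, for $0\le t\le1$, gives a homotopy of maps of pairs between $g$ and the product of the projection and the identity. By the Künneth formula, $g$ is essential. It follows that every continuous map $F:X_\delta\times C\to P_\delta\times C$ coincides with $g$ at some point. For otherwise, with $P_\delta\times C$ identified with a round ball, moving each value of $g$ directly away from the corresponding value of $F$ would deform $g$ into the boundary sphere without moving the values that are already there.

Now fix an $\epsilon$-disturbance of $\Gamma^m$ with full support. Given $p$, type $\zeta_i$ of an original player acts as he would in $\Gamma$ with the payoff vector $u_i+\bar\zeta_i$, where $\bar\zeta_i$ is the expectation of $\zeta_i$ over the bystanders' choices. Call the type *rare* if $\|\zeta_i\|>\epsilon$, and *ordinary* otherwise. The types whose payoffs are within distance 1 of $v^s$ for all choices of the bystanders are rare. Let $\kappa>0$ be the minimum over $s\in S$ of their probability.

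Consider a point $(e,\beta,p)$ at which all coordinates of $\eta$ are at least $\kappa$. The profile $\sigma$ is then completely mixed and determines an assessment $\alpha$. Let $\eta_i'$ and $\rho_i'$ be the measures on $S_i$ obtained when the rare and the ordinary types, respectively, play $s_i(\alpha,u_i+\bar\zeta_i)$. Then $\eta'\in P_\delta$ and $\eta'\ge\kappa$. Let $p_j'$ be the probability that bystander $j$ prefers 1 to 0, given $\sigma$ and $p_{-j}$. With $\rho=\sigma-\eta$, set

$$F(e,\beta,p)=\big(\eta',\ \operatorname{clip}(\beta+\rho'[\cdot]-\rho[\cdot]),\ p'\big).$$

For every $p$, the linear map $\zeta_i\mapsto\bar\zeta_i$ is onto, and so ties have probability zero. The same is true for the bystanders' ties. Hence $F$ is continuous on the closed set where it has been defined. By Tietze's theorem and the nearest-point retraction, it extends continuously to $X_\delta\times C$, with values in the compact convex set $\{\eta\in P_\delta:\eta\ge\kappa\}\times C$.

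At a point where $F=g$, we have $\eta\ge\kappa$, and so $F$ is given there by the above formula. Thus $\eta=\eta'$ and $p=p'$, the measures $\rho_i$ and $\rho_i'$ have equal mass, and condition (iii) of Lemma 1 holds with $B=A$. Condition (ii) holds because $\|\bar\zeta_i\|\le\epsilon$ for ordinary types. Condition (i) holds because a best response to a completely mixed profile chooses an optimal action at every information set that it does not exclude. By the lemma, $\sigma_i$ has the same plan as $\eta_i'+\rho_i'$. The types' responses to $(\sigma,p)$ therefore reproduce $(\sigma,p)$ up to equivalence, and so they form a Nash equilibrium. Its outcome is that of $\sigma$, which proves (i).

To prove (ii), suppose that $Q$ is not KM-stable. There is then some $\gamma>0$ such that, for every $\delta$, some strictly positive $\eta\in P_\delta$ gives a game $G(u,\eta)$ with no equilibrium outcome within $\gamma$ of $Q$. Let player $i$'s shock be $v^s-u_i$ with probability $\eta(s)$ for each $s\in S_i$, and zero with the remaining probability. Add to it independent normal noise with variance $t$ in each coordinate. For small $t$, the result is a $2\delta$-disturbance with full support. As $t\to0$, any limit point of equilibrium aggregate strategies $\sigma_i$ is the sum of $\eta_i$ and a measure concentrated on best responses to $\sigma_{-i}$. The limit is thus an equilibrium of $G(u,\eta)$. Hence, for small $t$, no equilibrium outcome of the disturbed game is within $\gamma$ of $Q$. ∎

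In particular, every generic extensive-form game has a purifiable outcome. In a generic simultaneous-move game every equilibrium is regular, hence stable, and part (i) gives the conclusion of Govindan et al. (2003). In other games, the difference between bounded and unbounded shocks is real.

**Example 1** In the game described in Section 1, consider small trembles with $\eta(L)=2\eta(R)$. Since $R$ is strictly dominated, it is played with probability $\eta(R)$, and so player 2's belief gives $L$ a probability of at least $2/3$. She therefore plays $r$ only by mistake, and player 1's best response is $L$. The outcome $Out$ is thus not KM-stable, and by Theorem 2 it is not purifiable. The same holds for all nearby payoffs. Yet for generic such payoffs, Theorem 1 shows that this outcome is purified by all sufficiently small bounded disturbances.

## 5 Bystanders

In the proof of part (ii) of Theorem 2, the rare types ignore what the other players do, and so they generate constant trembles. Rare types who care about the bystanders can generate trembles that vary with the state of play in an arbitrary continuous way. This is enough to eliminate every outcome that is not Mertens-stable. The idea of letting added players carry out a map that has no coincidence with the projection is due to Govindan and Wilson (2012, 2025), who use it to derive stability from axioms of backward induction and invariance. Here, the added players have zero payoffs, no strategies are added for the original players, and the map is carried out by the disturbance alone.

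**Theorem 3** Let $m=2(|S|+|A|)$. For generic $u$, an outcome is purifiable with $m$ bystanders if and only if it is Mertens-stable.

The proof uses the following lemma, whose topological step goes back to Mertens (1991). Let $\Pi=\prod_i\Pi_i$ be the polytope of profiles of plans, and $Y_\delta$ the image of $X_\delta$ under $(\eta,\sigma)\mapsto(\eta,\sigma[\cdot])$.

**Lemma 5** For generic $u$, if $X_\delta$ is inessential, then there are $\kappa>0$ and a continuous map $\varphi:P_\delta\times\Pi\to\{\eta\in P_\delta:\eta\ge\kappa\}$ such that $\varphi(\eta,x)\ne\eta$ for all $(\eta,x)\in Y_\delta$.

*Proof.* Let $\partial Y_\delta$ be the part of $Y_\delta$ over $\partial P_\delta$. Whether a pair with $\sigma\ge\eta$ belongs to $X_\delta$ depends only on $\eta$ and the plans. The map $X_\delta\to Y_\delta$ therefore has compact convex fibers. By the Vietoris–Begle theorem, it induces an isomorphism of the cohomology of the two pairs, and so the projection of $Y_\delta$ is also inessential.

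Next, $\dim(Y_\delta\setminus\partial Y_\delta)\le d$ for generic $u$. To see this, consider all triples $(u,\eta,x)$ such that $\eta$ is strictly positive, $|\eta_i|<1$ for all $i$, and $x$ is the profile of plans of an equilibrium of $G(u,\eta)$. Write $x_i=\eta_i[\cdot]+(1-|\eta_i|)\xi_i$, and fix for each $i$ the face $F_i$ of $\Pi_i$ that contains $\xi_i$ in its relative interior. The pairs $(\eta,x)$ with the given faces form a set of dimension $d+\sum_i\dim F_i$. Given such a pair, player $i$'s payoff is an affine function of his plan, which must be constant on $F_i$. As $u_i$ varies, every affine function is obtained, because $x_{-i}$ is strictly positive and so a bonus for action $a$ adds a nonzero multiple of the coordinate $a$. The constancy requirements thus confine $u$ to a subspace of codimension $\sum_i\dim F_i$. The set of triples hence has dimension at most $d+\dim U$, and its generic fiber over $U$ has dimension at most $d$.

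Compact semi-algebraic pairs are triangulable. By the Hopf extension theorem (Spanier 1966, Section 8.1), for a pair of relative dimension at most $d$, a map from the subcomplex to the $(d-1)$-sphere extends to the whole complex if the coboundary of the pulled-back generator is zero. For the projection $\partial Y_\delta\to\partial P_\delta$, this condition is exactly inessentiality. Extend the projection to a map $Y_\delta\to\partial P_\delta$, and compose it with a homeomorphism of the sphere $\partial P_\delta$ that has no fixed points. The resulting map differs from $\eta$ on $\partial Y_\delta$ by construction, and elsewhere because $\eta$ is an interior point. By compactness, this property survives a slight contraction toward an interior point of $P_\delta$, after which all coordinates are at least some $\kappa>0$. Tietze's theorem and the nearest-point retraction give the required extension. ∎

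*Proof of Theorem 3.* Sufficiency is part of Theorem 2. Suppose that $Q$ is not Mertens-stable. By Lemma 4, $X_\delta$ is inessential for every sufficiently small $\delta\le1/2$. It suffices to construct, for each such $\delta$, a $2\delta$-disturbance of $\Gamma^m$ with full support that has no equilibrium outcome within $r$ of $Q$. Let $\kappa$ and $\varphi$ be as in Lemma 5, and $P'=\{\eta\in P_\delta:\eta\ge\kappa\}$.

*The map to be carried out.* For $\eta\in P'$ and $x\in\Pi$, define

$$\tau_i(\eta,x)=\frac{(\delta-|\eta_i|)\,x_i+(1-\delta)\,\eta_i[\cdot]}{\delta\,(1-|\eta_i|)}. \tag{4}$$

This is a convex combination of the plans $x_i$ and $\eta_i[\cdot]/|\eta_i|$, and all coordinates of $\delta\tau_i$ are at least $\kappa/2$. Let $c(\eta,x)$ be the unique behavior strategy profile with these plans. It is continuous in $(\eta,x)$.

On the compact set of all $x\in\Pi$ whose coordinates are at least $\kappa/2$, the map from plans to outcomes is one-to-one. Extend its continuous inverse to a continuous map $\hat x:\Delta(Z)\to\Pi$. Let $J$ be the disjoint union of $S$ and $A$. For $w\in[0,1]^J$, let $\hat\eta(w)$ be the point of $P'$ nearest to $(w_s)_{s\in S}$. Define a continuous map $\Phi:[0,1]^J\times\Delta(Z)\to[0,1]^J$ by

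$$\Phi(w,Q')=\Big(\varphi\big(\hat\eta(w),\hat x(Q')\big),\ c\big(\hat\eta(w),\hat x(Q')\big)\Big).$$

The disturbance will depend on a precision parameter $0<t\le\delta$.

*The bystanders.* There are two bystanders, $j$ and $j^*$, for each $j\in J$. Let $w_j$ and $w_j^*$ be the probabilities that they choose 1, and $Q'$ the outcome. Write $R(\theta)=\min\{1,\max\{0,\theta\}\}$.

Suppose that a bystander gets zero from choosing 0 and $\ell-\theta$ from choosing 1. Here $\theta$ is privately known and uniformly distributed on $[0,1]$, and $\ell$ is the sum of an affine function of the other bystanders' choices and a function of the terminal node in $Z$. He then chooses 1 with probability $R(\mathbb E\,\ell)$, and $\mathbb E\,\ell$ can be any affine function of the other bystanders' probabilities and $Q'$.

By Cybenko's (1989) theorem, finite linear combinations of compositions of $R$ with affine functions are uniformly dense in the continuous functions on any compact subset of a Euclidean space. The identity $R(\theta)=1-R(1-\theta)$ makes it possible to eliminate negative coefficients at the cost of adding a constant. Thus $\Phi_j$ is uniformly within $t$ of a function

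$$D_j+D_j'\sum_k\lambda_{jk}\,R\big(\ell_{jk}(w,Q')\big),$$

where $D_j$ and $D_j'$ are constants, $(\lambda_{jk})_k$ is a probability vector and the $\ell_{jk}$ are affine. Let bystander $j^*$ have, with probability $\lambda_{jk}$, the payoffs corresponding to $\ell_{jk}$. Let bystander $j$ have those corresponding to the affine function $D_j+D_j'w_j^*$. Since $R$ is 1-Lipschitz and fixes $[0,1]$, optimal choices imply $\|w-\Phi(w,Q')\|\le t$. Multiplying all these payoffs by a small positive constant makes their norms at most $\delta$ without affecting any choices.

*The original players.* With probability $1-\delta$, player $i$'s shock is zero. With probability $\delta$ he is *special*, and draws independent, uniformly distributed $\theta_h\in[0,1]$, one for each of his information sets. A special type's entire payoff $u_i+\zeta_i$ is the sum of rewards for the actions he takes. For $A(h)=\{a_1,\dots,a_n\}$, the reward for $a_k$ is

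$$M_h\sum_{l<k}\big(\theta_h-\chi_{a_1}-\cdots-\chi_{a_l}\big),$$

where $\chi_a\in\{0,1\}$ is the choice of bystander $a$, and the positive constants $M_h$ satisfy

$$tM_h>2+2|A|^2\sum_{h'\succ h}M_{h'}. \tag{5}$$

Let $T_l=w_{a_1}+\cdots+w_{a_l}$. The expected reward for $a_{l+1}$ exceeds that for $a_l$ by $M_h(\theta_h-T_l)$. The highest expected reward at $h$ is therefore that of the first action $a_l$, $l<n$, with $\theta_h<T_l$, or that of $a_n$ if there is none. Call this choice the *threshold rule*.

If $\theta_h$ is at a distance greater than $t$ from all the $T_l$, then the action so chosen has an advantage of at least $tM_h$. Rewards at any $h'$ are at most $|A|^2M_{h'}$ in absolute value. By (5), the action is therefore the only optimal one under every assessment, even if the payoffs are changed by up to 1. The probability that some $\theta_h$ is within $t$ of one of its thresholds is at most $2t|A|$.

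Finally, add independent normal noise to all coordinates of the shocks of all players, including the bystanders. Choose its variance so small that, for each player, the norm of the noise exceeds $t$ with probability at most $t$, and that optimal choices by the bystanders still imply

$$\|w-\Phi(w,Q')\|\le2t. \tag{6}$$

The latter is possible because small noise can affect a bystander's choice only if his $\theta$ is correspondingly close to $\mathbb E\,\ell$, whatever the others do. The result is a $2\delta$-disturbance $\nu^t$ with full support.

*The limit.* Suppose that, along some sequence $t\to0$, each $\nu^t$ has an equilibrium outcome within $r$ of $Q$. Pass to a subsequence along which the bystanders' probabilities, the outcomes, and the aggregate strategies of the special and the other types all converge. Denote the first two limits by $w$ and $Q'$, and let $x$ be the limit of the players' overall plans. Its outcome is $Q'$.

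By (6), $w=\Phi(w,Q')$. In particular, $\eta:=(w_s)_{s\in S}$ lies in $P'$, and so $\hat\eta(w)=\eta$. It follows that

$$\eta=\varphi\big(\eta,\hat x(Q')\big)\qquad\text{and}\qquad(w_a)_{a\in A}=c\big(\eta,\hat x(Q')\big). \tag{7}$$

The special types follow the threshold rule with probability tending to 1. In the limit, they choose each action $a$ with probability $w_a$, independently across information sets, and so their plan is $\tau_i(\eta,\hat x(Q'))$. The other types' shocks vanish, and so their limit strategy $\rho_i$ is a best response to $x_{-i}$ in $\Gamma(u)$. Thus,

$$x_i=(1-\delta)\,\rho_i[\cdot]+\delta\,\tau_i\big(\eta,\hat x(Q')\big). \tag{8}$$

By (8), all coordinates of $x$ are at least $\kappa/2$, and therefore $\hat x(Q')=x$. Substituting (4) in (8) and solving for $x_i$ gives

$$x_i=\eta_i[\cdot]+(1-|\eta_i|)\,\rho_i[\cdot].$$

Hence $x$ is the profile of plans of an equilibrium of $G(u,\eta)$. Its outcome is within $r$ of $Q$, and so $(\eta,x)\in Y_\delta$. But (7) says that $\varphi(\eta,x)=\eta$, contrary to Lemma 5. The contradiction proves that, for all sufficiently small $t$, the disturbance $\nu^t$ has no equilibrium outcome within $r$ of $Q$. ∎
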